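\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\CC}{\mathcal C}\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}\newcommand{\CL}{\mathcal L}
\newcommand{\CV}{\mathcal V}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}
\newcommand{\bP}{\mathbf P}\newcommand{\bw}{\mathbf w}
\newcommand{\e}{\varepsilon}\newcommand{\dd}{\mathrm d}
\newcommand{\du}{\frac{\dd u}{u}}
\newcommand{\eqd}{\overset{\mathrm d}{=}}
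\newcommand{\odd}{{\mathrm{odd}}}\newcommand{\low}{{\mathrm{low}}}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}

\title{The optimal spectral gap range for subcritical\\ non-linear heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chevyrev and Mirsajjadi proved local well-posedness for heat equations on $\T^n$ with leading non-linearity $A^kDA+A^{2k+1}$ and stationary, symmetric initial data satisfying a spectral gap inequality with perturbations in $L^q$, $q>nk$. We determine all Besov spaces $B^s_{q,\infty}$ that can replace $L^q$. The result holds if and only if
\[
s>\max\Big\{\frac nq-\frac1k\,,\ \frac{kn/\max\{q,2\}-1}{k+1}\Big\}.
\]
We also allow non-polynomial equations, obtain a rate of convergence, and prove a stretched exponential bound on the existence time, whose exponent is optimal throughout the previously known range. A parallel result holds for translation invariant Hilbert norms. For $k=1$ it gives a necessary and sufficient condition, on an arbitrary Gaussian spectrum, for well-posedness with a polynomial rate.
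\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the initial value problem
\begin{equation}\label{eq:A}
\partial_tA=\Delta A+F(A,DA)\quad\text{on }(0,T)\times\T^n,\qquad A_0=X,
\end{equation}
where $\T^n=\R^n/\Z^n$, the unknown takes values in a finite-dimensional Euclidean space $E$, and $X$ is a random distribution. The model non-linearities are the polynomials
\begin{equation}\label{eq:poly}
F(x,y)=\sum_{i=0}^kQ_i(x,y)+\sum_{j=0}^{2k+1}P_j(x),\qquad (x,y)\in E\times E^n.
\end{equation}
Here $k\in\N$, the map $Q_i$ is homogeneous of degree $i$ in $x$ and linear in $y$, and $P_j$ is homogeneous of degree $j$.

\paragraph{Scaling.}
With only the top order terms of \eqref{eq:poly}, the equation is invariant under $A\mapsto\lambda^{1/k}A(\lambda^2t,\lambda x)$. The critical H\"older regularity is therefore $-1/k$, whereas the deterministic theory stops at $-1/(k+1)$. We use only the scaling and the parity of $F$. To express them, we attach to $F$ the functions $f_t(x,y)=tF(x,t^{-1/2}y)$, and likewise for $F^\odd$ and $F^\low$ below.

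\begin{assumption}\label{ass:F}
Let $k\ge1/n$ be real, $\sigma\in\{0,1\}$ and $\ell\in\{2,3\}$. We suppose that $F=F^\odd+F^\low$, that both terms are $C^\ell$, and that $F^\odd(-x,-(-1)^\sigma y)=-F^\odd(x,y)$. We also suppose that there is $K\ge1$ such that, whenever $R\ge1$, $K\sqrt tR^k\le1$ and $|z|\le R$,
\begin{align}
|f^\low_t(z)|+\sum_{j=1}^\ell R^{j-1}\big(|D^jf^\odd_t(z)|+|D^jf^\low_t(z)|\big)&\le K\sqrt tR^k,\label{eq:F1}\\
R\,|Df^\low_t(z)|&\le K\sqrt tR^k.\label{eq:F2}
\end{align}
\end{assumption}

Every polynomial \eqref{eq:poly} qualifies, with $F^\odd=Q_k+P_{2k+1}$, $\ell=3$ and $\sigma\equiv k\pmod 2$ (either $\sigma$ works if $Q_k=0$). Indeed, $|D^jf_t^\odd|\lesssim\sqrt tR^{k+1-j}+tR^{2k+1-j}$, and $f^\low_t$ gains a factor $R^{-1}$. Another example is $F=\pm|x|^{2k}x$, with $\ell=2$ if $k>1/2$ and $\ell=3$ if $k\ge1$.

\paragraph{Random fields.}
A field $X$ satisfies the \emph{spectral gap inequality} with a seminorm $\|\cdot\|$ if
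\begin{equation}\label{eq:SG}
\Var\Phi(X)\le C\,\E\Big\|\frac{\delta\Phi}{\delta X}\Big\|^2\tag{SG}
\end{equation}
for all bounded smooth cylindrical functions $\Phi$. Chevyrev and Mirsajjadi \cite{CM26} solved \eqref{eq:A}--\eqref{eq:poly} for stationary, suitably symmetric fields satisfying \eqref{eq:SG} with the norm dual to $L^q$, where $q>nk$. This reaches the scaling threshold within the Lebesgue scale. It is still a strong restriction: testing \eqref{eq:SG} on a Fourier mode shows that $X$ must have bounded spectrum.

We consider two larger families. For $s\in\R$, $q\in[1,\infty]$, and even $\mu\colon\Z^n\to[0,\infty)$ of polynomial growth, put
\[
\|\phi\|_{s,q}=\sup\{\langle\phi,h\rangle:|h|_{B^s_{q,\infty}}\le1\},\qquad
\|\phi\|_\mu^2=\sum_m\mu(m)|\hat\phi(m)|^2,
\]
and define
\[
s_c(q)=\max\Big\{\frac nq-\frac1k\,,\ \frac{kn/(q\vee2)-1}{k+1}\Big\},\qquad
\Sigma_\mu(M,N)=\sum_{\substack{|m|,|m'|\le N\\|m-m'|\le M}}\mu(m)\mu(m').
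\]

\begin{assumption}\label{ass:X}
The field $X$ is stationary and $\CR^\sigma X\eqd-X$, where $\CR X(x)=X(-x)$. Moreover, one of the following holds.
\begin{itemize}
\item[(B)] $X$ satisfies \eqref{eq:SG} with $\|\cdot\|_{s,q}$, where $s_c(q)<s<n/q$. We then set $\alpha=s-n/q$.
\item[(H)] We have $k\ge1$ and $\ell=3$, $X$ satisfies \eqref{eq:SG} with $\|\cdot\|_\mu$, and for some $\alpha<0\le\beta$,
\begin{equation}\label{eq:H}
\Sigma_\mu(M,N)\lesssim N^{-4\alpha}(M/N)^{2\beta}\quad(1\le M\le N),\qquad
\alpha>\max\Big\{-\frac1k,-\frac{1+\beta}{k+1}\Big\}.
\end{equation}
\end{itemize}
\end{assumption}

The condition $s<n/q$ costs nothing, since lowering $s$ weakens \eqref{eq:SG}.

\paragraph{Main result.}
Fix an even $\chi\in C_c^\infty(\R^n)$ with integral one. Let $\chi^\e=\e^{-n}\chi(\cdot/\e)$ and $X^\e=\chi^\e*X$, and let $A^\e$ be the maximal classical solution started from $X^\e$. We write $\CC^\eta=B^\eta_{\infty,\infty}$.

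\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass:F} and \ref{ass:X}, there are a random time $T_*\in(0,1)$ and a classical solution $A$ of the equation on $(0,T_*]\times\T^n$ with the following properties. Almost surely, all the $A^\e$ with $\e\in(0,1]$ exist on $[0,T_*]$. For every $\eta<\alpha$, we have $A_t\to X$ in $\CC^\eta$ almost surely as $t\downarrow0$, and there is $\kappa>0$ such that
\begin{equation}\label{eq:rate}
\sup_{\e\in(0,1]}\ \sup_{t\in(0,T_*]}\e^{-\kappa}\big\{|A^\e_t-A_t|_{\CC^\eta}+t^{-\eta/2}|A^\e_t-A_t|_\infty\big\}
\end{equation}
has moments of all orders. Furthermore, for some $C,c,\nu>0$,
\begin{equation}\label{eq:tail}
\P(T_*<t)\le C\exp(-ct^{-\nu}).
\end{equation}
If \textup{(B)} holds with $q\ge2$ or $s\ge0$, one can take $\nu=\frac12(\alpha+\frac1k)$.
\end{theorem}

We have $L^q\subset B^0_{q,\infty}$, and $s_c(q)<0$ exactly when $q>nk$. So the main theorem of \cite{CM26} is contained in the case $s=0$ (see also Remark \ref{rem:nosym}). That theorem asserts convergence and $\E T_*^{-p}<\infty$, in place of \eqref{eq:rate} and \eqref{eq:tail}. At the other end of the scale, $s_c(\infty)=-1/(k+1)$ is the deterministic threshold. The whole curve $s_c$ is optimal, including its boundary, and so is the explicit exponent $\nu$.

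\begin{theorem}\label{thm:sharp}
Let $k,n\in\N$, $q\in[1,\infty]$, $s<n/q$ and $\chi\ge0$. There are a space $E$, a polynomial \eqref{eq:poly}, and a stationary field with $X\eqd-X\eqd\CR X$ which satisfies \eqref{eq:SG} with $\|\cdot\|_{s,q}$, such that the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $s\le s_c(q)$, then with positive probability there is no $t>0$ at which $A^\e_t$ exists for all small $\e$ and converges in $L^\infty$ as $\e\downarrow0$.
\item If $s>s_c(q)$, then every $T_*$ as in Theorem \ref{thm:main} satisfies $\P(T_*<t)\ge\exp(-Ct^{-(\alpha+1/k)/2})$ for $t\in(0,1)$.
\end{enumerate}
\end{theorem}

For $k=1$, which includes the DeTurck--Yang--Mills flow, alternative (H) gives an exact criterion for each Gaussian spectrum. No decay or regularity of the covariance is assumed.

\begin{theorem}\label{thm:Gauss}
Let $k=1$. For $E=\R^d$, let $X$ have independent, centred, stationary Gaussian components with spectrum $\E|\hat X^i(m)|^2=\mu(m)$. The following are equivalent.
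\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $\epsilon>0$ such that $\Sigma_\mu(M,N)\lesssim M^2N^{2-\epsilon}$ for $1\le M\le N$.
\item For every $d$ and every polynomial \eqref{eq:poly}, the conclusion of Theorem \ref{thm:main} holds with some $\alpha>-1$.
\end{enumerate}
If $n\le2$, condition \textup{(i)} says that the covariance belongs to $H^{-1+\epsilon}(\T^n)$ for some $\epsilon>0$.
\end{theorem}

For example, on $\T^1$ the spectrum $(1+|m|)^{a}$ is admissible precisely for $a<1/2$, while a Lebesgue norm requires $a\le0$. Condition (i) is also stable under sums, because $\Sigma_\mu(M,N)$ is comparable to the sum of the squared masses that $\mu 1_{|m|\le N}$ gives to the cubes of a grid of side $M$. One can thus add a lacunary Gaussian series of regularity above $-1/2$ to any subcritical free field on $\T^n$, $n\ge2$. As a non-polynomial example, Theorem \ref{thm:main} covers white noise on $\T^2$ with $F=\pm|A|^{p-1}A$ for all $p\in(2,3)$.

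\subsection{Method of proof}

We do not expand the solution in trees. Instead we cut off $F$ outside a time-dependent ball, chosen so that the linearised equation has Gaussian bounds. The solution of the cut-off odd equation is centred by symmetry. We apply \eqref{eq:SG} to it directly, and find that it rarely reaches the cut-off.

For most Besov norms the derivative with respect to $X$ has a deterministic bound. Two cases need more. When $q<2$ and $s<0$, we show by averaging over random signs that the solution is typically smaller than scaling predicts. Under (H), we control the derivative in a Schatten $4$-norm by a second application of \eqref{eq:SG}.

Convergence needs no further stochastic estimate. A solution and a difference quotient of two solutions together solve a system of the same type, to which the same a priori bound applies.

\subsection{Related works and motivations}

The closest work is \cite{CM26}, from which we take the setting, the use of \eqref{eq:SG}, and the symmetry that centres the solution. It generalises the Gaussian result of \cite{CM25}. That paper in turn extends \cite{CC,CCHS}, where the Yang--Mills heat flow is started from fields resembling the three-dimensional free field. Other parabolic problems with random data are studied in \cite{BCR,HLR,GRZ}.

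Castillo and Dunlap \cite{CD} treat scalar, weakly coupled critical equations with white noise data without any expansion. They use a cut-off non-linearity, a heat kernel bound on the Malliavin derivative, and the Gaussian Poincar\'e inequality; see also \cite{PY}. Our starting point is of the same kind, with subcriticality in place of their comparison principle. Iterating a Poincar\'e inequality is a known device \cite{Cha,GS}, as is applying one to matrices \cite{HT}.

Spectral gap inequalities with Sobolev norms are standard for singular SPDEs \cite{LOTT,HS}. There too, scaling is not the only obstruction: the second term in $s_c$ is analogous to the variance blow-up of \cite{Hai}. Our counterexample on that threshold correlates two components so as to excite the zero mode, an idea used for norm inflation in \cite{Che}. The counterexample on the scaling threshold rests on a classical bound of Weissler \cite{Wei}.

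\subsection{Notations and preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\P)$, and use single bars for norms on $\T^n$ and on finite-dimensional spaces. Tensors carry the Hilbert--Schmidt norm. Let $\CP_t=e^{t\Delta}$, with kernel $G_t$, and note that $G_t\lesssim G_{t'}$ for $t\le t'\le2t$. For a space-time function $w$ and $0\le u<t$ we set
\[
\bw_t=(w_t,\sqrt t\,Dw_t),\qquad\bP_{t,u}=(\CP_{t-u},\sqrt t\,D\CP_{t-u}),\qquad\omega(t,u)=\sqrt{t/(t-u)}.
\]
Then $|\bP_{t,u}v|\lesssim\omega(t,u)\CP_{2(t-u)}|v|$ pointwise, and the mild form of \eqref{eq:A} is
\begin{equation}\label{eq:mild}
\bA_t=\bP_{t,0}A_0+\int_0^t\bP_{t,u}f_u(\bA_u)\du.
\end{equation}

We use the following standard facts on Besov spaces \cite[Chapter 2]{BCD}. The space $B^s_{q,\infty}$ grows if $s$ or $q$ is lowered, or if $q$ is raised with $s-n/q$ fixed. For $\eta<0$ we may take $|h|_{\CC^\eta}=\sup_{r\le1}r^{-\eta/2}|\CP_rh|_\infty$. For $s<0$, $\bar q\in[q,\infty]$, $t\le1$ and $\kappa\in[0,1]$,
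\begin{equation}\label{eq:Besov}
|\bP_{t,0}h|_{L^{\bar q}}\lesssim t^{\frac12(s-\frac nq+\frac n{\bar q})}|h|_{B^s_{q,\infty}},\qquad
|(\chi^\e-\chi^{\bar\e})*h|_{B^{s-\kappa}_{q,\infty}}\lesssim|\e-\bar\e|^\kappa|h|_{B^s_{q,\infty}}.
\end{equation}

\section{Deterministic well-posedness}\label{sec:det}

In Sections \ref{sec:det} and \ref{sec:prob} we use less than Assumption \ref{ass:F}. We need only the oddness of $F^\odd$, regularity $C^{\ell-1}$, and \eqref{eq:F1} with $\ell-1$ in place of $\ell$. This leaves one derivative for Section \ref{sec:proof}.

Fix $\eta\in(-1/k,0)$ and put $\delta=1+k\eta\in(0,1)$. Let $\theta>0$ be a small constant, and let $T\le T_0$ be deterministic, where $T_0$ is small depending on $\theta$. Implicit constants never depend on $T$. For $t\in(0,T]$ define
\[
R(t)=\theta^{1/k}T^{-\frac1{2k}}(t/T)^{\eta/2},\qquad\gamma(t)=\sqrt tR(t)^k=\theta(t/T)^{\delta/2}.
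\]
For small $T_0$,
\begin{equation}\label{eq:R}
1\le t^{\eta/2}\le R(t)\le T^{-\frac1{2k}}(t/T)^{\eta/2}.
\end{equation}
Let $\psi$ be smooth and radial, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. Set $g_t=\psi(\cdot/R(t))f_t^\odd$ and $\tilde g_t=\psi(\cdot/R(t))f^\low_t$. Then $g_t(0)=0$, and \eqref{eq:F1} gives
\begin{equation}\label{eq:g}
|D^jg_t|\lesssim\gamma(t)R(t)^{1-j}\ \ (1\le j<\ell),\quad
|Dg_t(z)|\lesssim\sqrt t(1+|z|)^k,\quad|\tilde g_t|+|D\tilde g_t|\lesssim\gamma(t),
\end{equation}
with constants independent of $\theta$.

\begin{lemma}\label{lem:lin}
Let $V$ be a matrix field with $|V_u|\le C_0\gamma(u)$, and let $\theta$ be small depending on $C_0$. There are linear operators $J_{t,u}$, $0\le u<t\le T$, with
\begin{equation}\label{eq:J}
|J_{t,u}v|\lesssim\omega(t,u)\CP_{2(t-u)}|v|
\end{equation}
and the following property. If $w_0$ is bounded and $|\xi_u|\lesssim\gamma(u)$, then the equation
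\[
\bw_t=\bP_{t,0}w_0+\int_0^t\bP_{t,u}(V_u\bw_u+\xi_u)\du
\]
has a unique bounded solution, and $\bw_t=J_{t,r}w_r+\int_r^tJ_{t,u}\xi_u\du$ for $0\le r<t$.
\end{lemma}

\begin{proof}
Since $u^{(\delta-1)/2}\le(u-r)^{(\delta-1)/2}$,
\begin{equation}\label{eq:conv}
\int_r^t\omega(t,u)\omega(u,r)\gamma(u)\du
\le\theta T^{-\frac\delta2}\sqrt t\int_r^t(t-u)^{-\frac12}(u-r)^{\frac\delta2-1}\dd u\lesssim\theta\,\omega(t,r).
\end{equation}
The case $r=0$ shows that the equation is a contraction on bounded functions. Put $J^{(0)}=\bP$ and $J^{(i+1)}_{t,r}=\int_r^t\bP_{t,u}V_uJ^{(i)}_{u,r}\du$. By \eqref{eq:conv} and the semigroup property, $J^{(i)}$ satisfies \eqref{eq:J} with an extra factor $(C\theta)^i$. Take $J=\sum_iJ^{(i)}$. The formula for $\bw_t$ follows by restarting the equation at time $r$ and iterating it.
\end{proof}

For continuous $Y$, let $B$ and $\tilde A$ solve \eqref{eq:mild} with initial condition $Y$ and with $f$ replaced by $g$ and by $g+\tilde g$ respectively. By \eqref{eq:g} and \eqref{eq:conv}, both equations are contractions on bounded functions on $(0,T]\times\T^n$, so $B$ and $\tilde A$ are well defined.

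\begin{lemma}\label{lem:cut}
For small $\theta$ the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $Y\mapsto\bB$ is $C^{\ell-1}$ in the uniform norms, with bounded derivatives. Let $\bw=\dd\bB[h]$, and let $J$ correspond to $V_u=Dg_u(\bB_u)$. Then
\begin{align}
\bw_t&=\bP_{t,0}h+\int_0^t\bP_{t,u}V_u\bw_u\du=\bP_{t,0}h+\int_0^tJ_{t,u}V_u\bP_{u,0}h\du,\label{eq:d1}\\
\dd^2\bB_t[h,h]&=\int_0^tJ_{t,u}D^2g_u(\bB_u)[\bw_u,\bw_u]\du\qquad\text{if }\ell=3.\label{eq:d2}
\end{align}
\item If $w$ is $B$, or $\dd B[h]$, or the difference of two solutions of the same cut-off equation, then
\begin{equation}\label{eq:prop}
|\bw_t|\lesssim\CP_{2(t-u)}|w_u|\qquad(0\le u\le t/2).
\end{equation}
\item $|\tilde\bA_t-\bB_t|_\infty\le1/4$ for all $t\le T$.
\item Let $Y$ be smooth, with classical solution $A$. If either $|\bA_u|_\infty\le R(u)$ on $(0,t]$ or $|\tilde\bA_u|_\infty\le R(u)$ on $(0,t]$, then $A$ exists and equals $\tilde A$ on $[0,t]$.
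\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the implicit function theorem and Lemma \ref{lem:lin}, applied to $\bw-\bP_{\cdot,0}h$ and to $\dd^2\bB[h,h]$. Each function in (ii) solves the equation of Lemma \ref{lem:lin} with $\xi=0$; for $B$ this uses $g_u(0)=0$. The difference $\tilde A-B$ solves such an equation with zero initial condition and $\xi_u=\tilde g_u(\tilde\bA_u)$, so $|\tilde\bA-\bB|\lesssim\theta$. Finally, $g_u+\tilde g_u=f_u$ on the ball of radius $R(u)$, so (iv) follows from uniqueness for the two equations.
\end{proof}

\section{Probabilistic estimates}\label{sec:prob}

We first reduce Assumption \ref{ass:X}, without changing $\alpha\in(-1/k,0)$, to one of three cases:
\begin{enumerate}[label=(\alph*)]
\item (B) holds with $s<0$ and $1+k\alpha+s>0$. Here we put $\beta=n/q$, so that $s=\alpha+\beta$.
\item (B) holds with $s<0$, $nk<2$, $q_0\le q<2$ and $1+s+k(s-\frac n2)>0$, where $q_0=\frac{2k+2}{k+2}$.
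\item (H) holds with $\beta\le-\alpha$.
\end{enumerate}
Suppose that (B) holds. If $s\ge0$, raise $q$ with $\alpha$ fixed until $s$ is just below zero; this gives (a). If $s<0$ and $q\ge2$, then $s>s_c(q)$ gives (a) directly. If $s<0$ and $q<2$, then $nk<q<2$, and $s>s_c(q)$ gives (b) provided that $q\ge q_0$. Otherwise raise $q$ to $q_0$ with $\alpha$ fixed. After this change, $1+s+k(s-\frac n2)=(1+k\alpha)+(n+\alpha)$, which is positive because $k\ge1/n$. If (H) holds, replacing $\beta$ by $\beta\wedge(-\alpha)$ preserves \eqref{eq:H} and gives (c).

From now on $\eta\in(-1/k,\alpha)$. In cases (a) and (c) we take $\eta$ so close to $\alpha$ that
\begin{equation}\label{eq:eta}
\delta+\alpha+\beta>0.
\end{equation}
Fix a small $\varsigma\in(0,\frac{\alpha-\eta}2)$, and put $p(t)=t^{-\varsigma}$ and $\vartheta=2^{-1/\varsigma}\le\frac12$. Thus $p(\vartheta t)=2p(t)$. By decreasing $T_0$ we can make $p(T_0)$ as large as needed.

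Throughout this section, $Y$ is an almost surely smooth field satisfying Assumption \ref{ass:X} in one of the cases (a)--(c), and $B$ starts from $Y$. All constants, including $T_0$, depend on $Y$ only through the parameters and constants in that assumption.

\begin{proposition}\label{prop:mom}
For $t\le T\le T_0$, $x\in\T^n$ and $2\le p\le p(t)$,
\[
\|B_t(x)\|_p\lesssim p\,t^{\alpha/2}.
\]
In case \textup{(a)} this holds for all $p\ge2$. The same bounds hold, uniformly in $t'$, if $g_u$ is replaced by $g_u1_{u\le t'}$.
\end{proposition}

We begin with some reductions. Fej\'er means of $Y$ satisfy the same assumption and converge uniformly to $Y$. By Fatou's lemma we may therefore assume that $Y$ takes values in the space $\CV$ of trigonometric polynomials with frequencies in a fixed cube.

For a function $\Phi$ on $\CV$, we define $|\nabla\Phi|$ as follows. In cases (a) and (b), it is the supremum of $|\dd\Phi[h]|$ over $h\in\CV$ with $|h|_{B^s_{q,\infty}}\le1$. In case (c), we set $\nabla\Phi=(\dd\Phi[h_i])_i$, where $(h_i)$ is the real orthonormal Fourier basis of $\CV$ with each element of frequency $\pm m$ multiplied by $\sqrt{\mu(m)}$.

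By the $L^p$ form of \eqref{eq:SG} proved in \cite[Section 3]{CM26}, linear functionals of $Y$ have all moments, and
\begin{equation}\label{eq:SGp}
\|\Phi-\E\Phi\|_p\lesssim p\,\big\||\nabla\Phi|\big\|_p\qquad(p\ge2)
\end{equation}
whenever $\Phi$ is smooth and $\Phi,\dd\Phi$ grow polynomially. By mollification, $C^1$ suffices. In case (c), \eqref{eq:SGp} also holds for $\Phi$ with values in a Euclidean space, with a constant independent of its dimension. To see this, sum over components when $p=2$, and then apply the scalar bound to $(\epsilon+|\Phi-\E\Phi|^2)^{1/2}$ and let $\epsilon\downarrow0$.

The map $Y\mapsto B$ commutes with translations and, by the oddness of $g$, with $-\CR^\sigma$. Hence $B_t$ is stationary and
\begin{equation}\label{eq:sym}
B_t(x)\eqd-B_t(x).
\end{equation}
In particular $\E B_t(x)=0$. By \eqref{eq:SGp}, Proposition \ref{prop:mom} follows once we show that
\begin{equation}\label{eq:goal}
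\big\||\nabla B_t(x)|\big\|_p\lesssim t^{\alpha/2}.
\end{equation}
Only \eqref{eq:g} and oddness will be used, so the statement about $g_u1_{u\le t'}$ needs no separate proof. In cases (b) and (c) we close the estimates with the following lemma.

\begin{lemma}\label{lem:boot}
Let $\Lambda\colon(0,T]\to[0,\infty)$ be bounded and satisfy $\Lambda(t)\le C_1+C_1t^c\Lambda(\vartheta t)^2$ for some $c>0$. If $4C_1^2T^c\le1$, then $\Lambda\le2C_1$.
\end{lemma}

\begin{proof}
Since $\Lambda$ is bounded, the claim holds for all small $t$. If it holds at $\vartheta t$, then it holds at $t$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal} in case \textup{(a)}]
Let $|h|_{B^s_{q,\infty}}\le1$. Split the last integral in \eqref{eq:d1} at $t/2$. For $u\le t/2$, the operator $J_{t,u}$ maps $L^q$ to $L^\infty$ with norm $O(t^{-\beta/2})$. By \eqref{eq:Besov},
\[
|\bw_t|_\infty\lesssim t^{\frac\alpha2}+t^{-\frac\beta2}\int_0^{t/2}\gamma(u)u^{\frac s2}\du+\int_{t/2}^t\omega(t,u)\gamma(u)u^{\frac\alpha2}\du\lesssim t^{\frac\alpha2},
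\]
where we used $\delta+s>0$. This bound is deterministic, so \eqref{eq:goal} holds for all $p$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal} in case \textup{(b)}]
Define $\rho>2$ by $\frac1\rho=\frac1q-\frac12$. The condition $q\ge q_0$ is equivalent to $\frac1q+\frac k\rho\le1$. Put
\[
b(t)=\big(1+|B_t|_{L^\rho}^\rho\big)^{1/\rho},\qquad
\CL_t=1+t^{-\frac s2-\frac{nk}{2\rho}}\int_0^tu^{\frac{1+s}2}b(\vartheta u)^k\du.
\]

\emph{Step 1: the derivative.} By \eqref{eq:g} and \eqref{eq:prop}, $|V_u|_{L^{\rho/k}}\lesssim\sqrt u\,b(\vartheta u)^k$. Let $|h|_{B^s_{q,\infty}}\le1$. Then $V_u\bP_{u,0}h$ has norm $O(u^{(1+s)/2}b(\vartheta u)^k)$ in the Lebesgue space with exponent $(\frac1q+\frac k\rho)^{-1}$. In \eqref{eq:d1}, use this bound and Young's inequality for $u\le t/2$, and use $|V_u|\lesssim1$ for $u>t/2$. We obtain
\begin{equation}\label{eq:wL}
|\bw_t|_{L^{\bar q}}\lesssim t^{\frac12(\alpha+\frac n{\bar q})}\CL_t\qquad(q\le\bar q\le\infty).
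\end{equation}
It remains to bound $\Lambda(t)=\sup_{u\le t}\|\CL_u\|_{p(u)}$.

\emph{Step 2: random signs.} Let $Z$ be a component of $B_t$. Let $\Gamma\subset\T^n$ be the grid of mesh $1/\lceil t^{-1/2}\rceil$, and write $\operatorname{av}$ for the average over $x\in\Gamma$. We have $\operatorname{av}G_t(x-y)\lesssim1$ uniformly in $y$. So \eqref{eq:prop}, Jensen's inequality and \eqref{eq:wL} give
\[
(\operatorname{av}|w_t|^q)^{1/q}\lesssim|w_{t/2}|_{L^q}\lesssim t^{s/2}\CL_t.
\]
For signs $\epsilon=(\epsilon_x)_{x\in\Gamma}$, let $\Phi_\epsilon=\operatorname{av}\big(\epsilon_x|Z(x)|^{\rho/2-1}Z(x)\big)$. This is centred by \eqref{eq:sym}. Since $(\frac12-\frac1\rho)+\frac1q=1$, H\"older's inequality yields
\[
|\nabla\Phi_\epsilon|\lesssim(\operatorname{av}|Z|^\rho)^{\frac12-\frac1\rho}\,t^{s/2}\CL_t.
\]
Apply \eqref{eq:SGp} with $p=2$ and average over all choices of signs. By stationarity,
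\[
|\Gamma|^{-1}\E|Z(0)|^\rho\lesssim t^s\big(\E|Z(0)|^\rho\big)^{1-2/\rho}\|\CL_t\|_\rho^2.
\]
Hence $\|B_t(0)\|_\rho\lesssim t^{s/2-n/4}\|\CL_t\|_\rho$, and $\E b(t)$ obeys the same bound. Also $|\nabla b(t)|\lesssim t^{s/2-n/4}\CL_t$, by \eqref{eq:wL} with $\bar q=\rho$. Another application of \eqref{eq:SGp} gives
\[
\|b(t)\|_{p(t)}\lesssim t^{\frac s2-\frac n4-\varsigma}\Lambda(t).
\]

\emph{Step 3: conclusion.} As $k<2$, we have $kp(t)\le p(\vartheta u)$ for $u\le t$. Therefore
\[
\|\CL_t\|_{p(t)}\le1+C\Lambda(\vartheta t)^kt^{-\frac s2-\frac{nk}{2\rho}}\int_0^tu^{\frac{1+s}2+k(\frac s2-\frac n4-\varsigma)}\du
\le1+Ct^{\frac{1+k\alpha}2-k\varsigma}\Lambda(\vartheta t)^2.
\]
For small $\varsigma$, the integral converges by the last inequality in (b), and the final power of $t$ is positive.

To check that $\Lambda$ is bounded, note that $b\lesssim1+|Y|_\infty$ and $1+s>0$. Thus $\CL_t\le1+Ct^{(1-nk/\rho)/2}(1+|Y|_\infty)^k$. Here $nk<\rho$, and $\||Y|_\infty\|_p\le C_\CV\,p$ by \eqref{eq:SGp}. So $\Lambda$ is bounded if $\varsigma$ is small, and Lemma \ref{lem:boot} bounds it independently of $\CV$. Now \eqref{eq:goal} follows from \eqref{eq:wL} with $\bar q=\infty$.
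\end{proof}

\begin{proof}[Proof of \eqref{eq:goal} in case \textup{(c)}]
Write $\preceq$ for the usual order on symmetric matrices. If $\pm H\preceq W$ and $\pm H'\preceq W'$, then
\begin{equation}\label{eq:mat}
|\langle H,H'\rangle|\le\langle W,W'\rangle,\qquad H^2\preceq|W|\,W.
\end{equation}
For the first bound, expand $\langle W-H,W'\pm H'\rangle+\langle W+H,W'\mp H'\rangle\ge0$. For the second, write $H=W^{1/2}OW^{1/2}$ with $O$ a contraction. In particular, $|\cdot|$ is monotone on non-negative matrices.

Let $S_t(x)=\sum_Z\nabla Z(x)\otimes\nabla Z(x)$, where $Z$ runs over the components of $\bB_t$. This is the matrix of the quadratic form $v\mapsto|\dd\bB_t(x)[\sum_iv_ih_i]|^2$. By \eqref{eq:prop} and Jensen's inequality,
\begin{equation}\label{eq:S}
S_t\preceq C\,\CP_{2(t-u)}S_u\qquad(0<u\le t/2).
\end{equation}
Define
\[
a(u,r)=u^\alpha\Big(\frac u{r\wedge1}\Big)^{\beta/2},\qquad
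\Lambda(t)=\sup_{u\le t}\ \sup_{r\ge u}\ \sup_x\frac{\|\CP_rS_u(x)\|_{p(u)}}{a(u,r)}.
\]
Since $a\ge1$ and $|S|\le C_\CV$, the function $\Lambda$ is bounded. By \eqref{eq:S}, $|\nabla Z(x)|^2\le|S_t(x)|\lesssim|\CP_tS_{t/2}(x)|$. So it suffices to prove that $\Lambda\lesssim1$.

Fix $r\ge t$, a point $x$, and a component $Z$ of $\bB_t$. Write $p=p(t)$, $U=\nabla Z$, $H=\nabla^2Z$ and $\Phi=\CP_r(U\otimes U)(x)$.

\emph{Step 1: the Hessian.} By \eqref{eq:S}, $\CP_{2(t-u)}S_u\preceq C\CP_{2t}S_{\vartheta u}$ for $u\le t$. Hence \eqref{eq:d2}, \eqref{eq:J} and \eqref{eq:g} give
\[
\pm H\preceq W:=\CP_tW_0,\qquad W_0=C\int_0^t\omega(t,u)\frac{\gamma(u)}{R(u)}\CP_tS_{\vartheta u}\du.
\]
We have $p(\vartheta u)\ge2p$. Moreover, $\gamma(u)R(u)^{-1}u^{\alpha+\beta/2}$ is a multiple of $u^{(\delta+\alpha+\beta)/2+(\alpha-\eta)/2}$, and this power is positive by \eqref{eq:eta}. It follows that
\[
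\|\CP_{r'}W_0(y)\|_{2p}\lesssim\Lambda(\vartheta t)R(t)^{-1}a(t,r'+t)\qquad(r'\ge0,\ y\in\T^n).
\]
Also $|W|_\infty\le|G_t|_\infty^{1/(2p)}|W_0|_{L^{2p}}\lesssim|W_0|_{L^{2p}}$, because $p=t^{-\varsigma}$. Set $\Theta=|\CP_r(|W|W)(x)|$, so that $\Theta\le|W|_\infty|\CP_{r+t}W_0(x)|$. H\"older's inequality and \eqref{eq:R} then give
\begin{equation}\label{eq:Theta}
\|\Theta\|_p\lesssim\Lambda(\vartheta t)^2\,t^{\alpha-\eta}\,a(t,r).
\end{equation}

\emph{Step 2: fluctuations.} Let $\bar U=\E U$. Applying \eqref{eq:SGp} with exponent $2$ to $\langle U(y),v\rangle$ for each $v$, we get $\Cov U(y)\preceq C\,\E H(y)^2$. By \eqref{eq:mat},
\[
|\E\Phi|\le|\CP_r(\bar U\otimes\bar U)(x)|+C\,\E\Theta.
\]
Next, with integrals taken against $G_r(x-y)G_r(x-y')\,\dd y\,\dd y'$,
\[
|\nabla\Phi|^2\le4\iint\langle H(y),H(y')\rangle\langle U(y),U(y')\rangle\le4\,\Theta\,|\Phi|.
\]
The last step is the Cauchy--Schwarz inequality. Indeed, $\iint\langle U(y),U(y')\rangle^2=|\Phi|^2$, while \eqref{eq:mat} bounds $\langle H(y),H(y')\rangle^2$ by $|W(y)||W(y')|\langle W(y),W(y')\rangle$, whose integral is $\Theta^2$.

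Now \eqref{eq:SGp} gives $\|\Phi\|_p\le|\E\Phi|+Cp\|\Theta\|_p^{1/2}\|\Phi\|_p^{1/2}$, and so
\begin{equation}\label{eq:Phi}
\|\Phi\|_p\lesssim|\CP_r(\bar U\otimes\bar U)(x)|+p^2\|\Theta\|_p.
\end{equation}

\emph{Step 3: the mean.} By stationarity, the linear maps $h\mapsto\E[V_u\bw_u]$ and $h\mapsto\E\,\dd Z[h]$ commute with translations, so they are Fourier multipliers. The symbol of the first is $O(\gamma(u))$, because $|V_u\bw_u|_\infty\lesssim\gamma(u)|h|_\infty$. Let $\mathsf k$ be the symbol of the second, extended by zero outside the frequencies of $\CV$. By the first formula in \eqref{eq:d1},
\[
|\mathsf k(m)|\lesssim(1+\sqrt t|m|)\Big(e^{-t|m|^2}+\int_0^te^{-(t-u)|m|^2}\gamma(u)\du\Big)\lesssim(1+\sqrt t|m|)^{-1}.
\]
We have $\langle\bar U(y),\bar U(y')\rangle=\mathsf c(y-y')$, where $\hat{\mathsf c}=\mu|\mathsf k|^2$. Thus $|\CP_r(\bar U\otimes\bar U)(x)|$ is the norm of $\mathsf c$ in $L^2(G_{2r}(y)\dd y)$.

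Split $\mathsf c$ into frequency shells with outer radii $N_i=2^it^{-1/2}$, $i\ge0$. The bound \eqref{eq:H} extends to $M>N$, since $\Sigma_\mu(M,N)\le\Sigma_\mu(2N,2N)$. Therefore
\begin{align*}
|\CP_r(\bar U\otimes\bar U)(x)|&\lesssim\sum_{i\ge0}4^{-i}\Big(\sum_{|m|,|m'|\le N_i}\mu(m)\mu(m')e^{-r|m-m'|^2}\Big)^{1/2}\\
&\lesssim\sum_{i\ge0}4^{-i}N_i^{-2\alpha-\beta}(r\wedge1)^{-\beta/2}\lesssim a(t,r),
\end{align*}
where the last sum converges because $\alpha>-1$.

Combining this with \eqref{eq:Theta} and \eqref{eq:Phi}, and summing over $Z$, we obtain $\Lambda(t)\le C_1+C_1t^{\alpha-\eta-2\varsigma}\Lambda(\vartheta t)^2$. Lemma \ref{lem:boot} completes the proof.
\end{proof}

We can now remove the cut-off. Set $\nu=\frac12(\alpha+\frac1k)$ in case (a), and $\nu=\varsigma$ otherwise.

\begin{proposition}\label{prop:apriori}
Let $T\le T_0$ and $L\in\N$. With probability at least $1-CL\exp(-cT^{-\nu})$, the classical solution $A$ started from $Y$ exists on $[0,T]$ and satisfies
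\[
|\bA_t|_\infty\le\tfrac12R(t),\qquad|A_t|_{\CC^\eta}\le C\big(T^{-\frac1{2k}}+L^{-\frac\delta2}|Y|_\infty\big)\qquad(0<t\le T).
\]
\end{proposition}

\begin{proof}
Let $r=2^{-j}T$ with $j\ge2$. By \eqref{eq:prop}, $\sup_{t\in[2r,4r]}|\bB_t|_\infty\lesssim r^{-n/(2p)}|B_r|_{L^p}$. Proposition \ref{prop:mom} and Markov's inequality give
\[
\P\Big(\sup_{t\in[2r,4r]}\frac{|\bB_t|_\infty}{R(t)}>\frac14\Big)\le r^{-n/2}\Big(\frac{Cp\,r^{\alpha/2}}{R(r)}\Big)^p.
\]
In case (a), we have $R(r)r^{-\alpha/2}=\theta^{1/k}T^{-\nu}2^{j(\alpha-\eta)/2}$, and we let $p$ be a small multiple of this number. In the other cases we take $p=p(r)$ and use $R(r)\ge r^{\eta/2}$. Either way, the right-hand side is at most $r^{-n/2}e^{-p}$ if $T_0$ is small. Summing over $j$, we find that $|\bB_t|_\infty\le R(t)/4$ on $(0,T]$ outside an event of probability $C\exp(-cT^{-\nu})$. The first claim now follows from Lemma \ref{lem:cut}(iii)--(iv).

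Apply the same argument to $g_u1_{u\le t'}$ for each $t'\in\{0,T/L,\dots,T\}$. The corresponding solution equals $\CP_{t-t'}B_{t'}$ for $t\ge t'$. So, with the stated probability, $|\CP_rB_{t'}|_\infty\le R(r\wedge T)$ for all these $t'$ and all $r>0$. By \eqref{eq:R}, this gives $|B_{t'}|_{\CC^\eta}\le T^{-1/(2k)}$. For $t\in[t',t'+T/L]$, the bound $|\bB|\lesssim|Y|_\infty$ yields
\[
|B_t-\CP_{t-t'}B_{t'}|_\infty\lesssim|Y|_\infty\int_{t'}^t\gamma(u)\du\lesssim L^{-\delta/2}|Y|_\infty.
\]
Together with Lemma \ref{lem:cut}(iii), this proves the second claim.
\end{proof}

\begin{remark}\label{rem:nosym}
If $F$ is a polynomial with $Q_k=P_{2k+1}=0$, then \cite{CM26} imposes no symmetry, and none is needed here. Subtract the constant $\E X$ from $A$, so that $X$ is centred, and take $F^\odd=0$. Then $B_t=\CP_tY$, and Proposition \ref{prop:mom} is just \eqref{eq:SGp} for a linear functional. Symmetry plays no other role.
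\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The field $X$ is centred, and the $L^p$ form of \eqref{eq:SG} for linear functionals gives $\|\CP_tX(x)\|_p\lesssim p\,t^{\alpha/2}$. By Besov embedding, for every $\eta<\alpha$ the norm $|X|_{\CC^\eta}$ has all moments and $X^\e\to X$ in $\CC^\eta$ almost surely. Fix $\eta$ as in Section \ref{sec:prob} and write $\Xi=1+|X|_{\CC^\eta}$.

\emph{Step 1: the doubled system.} For $\lambda\in(0,1]$, the pair $(A^{\bar\e},(A^\e-A^{\bar\e})/\lambda)$ solves an $E^2$-valued equation of the form \eqref{eq:A}, with
\[
\hat f_t(z,z')=\Big(f_t(z),\ \int_0^1Df_t(z+v\lambda z')z'\,\dd v\Big).
\]
Define $\hat f^\odd$ and $\hat f^\low$ in the same way. By \eqref{eq:F1} and \eqref{eq:F2}, they satisfy the hypotheses of Section \ref{sec:det} with a larger $K$, uniformly in $\lambda$. We take $\theta$ and $T_0$ small enough for both systems.

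Choose $\kappa_0>0$ so small that $\eta<\alpha-\kappa_0$, and that the conditions of the relevant case (a)--(c), including \eqref{eq:eta}, persist when $\alpha$ and $s$ are lowered by $\kappa_0$. Put
\[
\mathbb D_j=2^{-j}\Z\cap(0,1],\qquad\lambda_j=2^{-j\kappa_0},\qquad T_j=\lambda_j^k\qquad(j\ge1).
\]
For $\e\in\mathbb D_j\setminus\mathbb D_{j-1}$, let $\bar\e=\e+2^{-j}\in\mathbb D_{j-1}$ and $\hat Y=(X^{\bar\e},(X^\e-X^{\bar\e})/\lambda_j)$.

The field $\hat Y$ satisfies Assumption \ref{ass:X} with $\alpha-\kappa_0$ in place of $\alpha$, uniformly in $j$ and $\e$. Under (B) this follows from \eqref{eq:Besov}. Under (H), we have $|\hat\chi(\e m)-\hat\chi(\bar\e m)|\lesssim\lambda_j|m|^{\kappa_0}$, so it suffices to replace $\mu(m)$ by $(1+|m|)^{2\kappa_0}\mu(m)$. We also have $|\hat Y|_\infty\lesssim2^{j(\kappa_0-\eta)}\Xi$.

For large $j$, apply Proposition \ref{prop:apriori} to the doubled system, with $T=T_j$ and $L=\lceil2^{2j(\kappa_0-\eta)/\delta}\rceil$. We obtain $\hat\nu>0$ and an event $\mathcal E_j$ with $\P(\mathcal E_j^c)\le C2^{Cj}\exp(-cT_j^{-\hat\nu})$, on which the following holds for all $\e\in\mathbb D_j\setminus\mathbb D_{j-1}$. The solutions $A^\e$ and $A^{\bar\e}$ exist on $[0,T_j]$, and by \eqref{eq:R} they satisfy there
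\begin{equation}\label{eq:short}
|\bA^\e_t-\bA^{\bar\e}_t|_\infty\le\lambda_j^{1/2}(t/T_j)^{\eta/2},\qquad|A^\e_t-A^{\bar\e}_t|_{\CC^\eta}\lesssim\lambda_j^{1/2}\,\Xi.
\end{equation}

\emph{Step 2: chaining.} Given $T\le T_0$, let $j_0$ be the least positive integer with $T_{j_0}\le T^{\max\{1,\nu/\hat\nu\}}$. Then $2^{j_0}\lesssim T^{-C}$, and $j_0$ is large if $T_0$ is small. In this step, $R$ and the cut-off refer to $T$.

Let $\Omega_T$ be the event that $\mathcal E_j$ holds for all $j>j_0$, and that $A^\e$ exists on $[0,T]$ with $|\bA^\e_t|_\infty\le R(t)/2$ for all $\e\in\mathbb D_{j_0}$. Proposition \ref{prop:apriori} for the fields $X^\e$ and a union bound give
\begin{equation}\label{eq:Omega}
\P(\Omega_T^c)\le C\exp(-cT^{-\nu}).
\end{equation}

Work on $\Omega_T$. We claim that for all $j>j_0$ and $\e\in\mathbb D_j\setminus\mathbb D_{j-1}$, the solution $A^\e$ exists on $[0,T]$ and satisfies
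\begin{equation}\label{eq:long}
|\bA_t^\e|_\infty\le\tfrac34R(t),\qquad|\bA^\e_t-\bA^{\bar\e}_t|_\infty\le C\lambda_j^{1/2}t^{\eta/2},\qquad|A^\e_t-A^{\bar\e}_t|_{\CC^\eta}\le C\lambda_j^{1/2}\,\Xi.
\end{equation}
We argue by induction on $j$, so the first bound is known for $\bar\e$. By \eqref{eq:short} and Lemma \ref{lem:cut}(iv), $A^\e=\tilde A^\e$ on $[0,T_j]$. For $t\ge T_j$, estimate \eqref{eq:prop} with $u=T_j/2$ gives $|\tilde\bA_t^\e-\bA^{\bar\e}_t|_\infty\lesssim\lambda_j^{1/2}$. Thus $\tilde A^\e$ satisfies the last two bounds of \eqref{eq:long} on all of $(0,T]$.

Iterating the map $\e\mapsto\bar\e$ leads to a point of $\mathbb D_{j_0}$, and visits each level at most once. Hence
\[
|\tilde\bA^\e_t|_\infty\le\Big(\frac12+C\sum_{i>j_0}\lambda_i^{1/2}\Big)R(t)\le\frac34R(t).
\]
So $A^\e=\tilde A^\e$ on $[0,T]$, which proves the claim. Since $\e\mapsto\tilde\bA^\e$ is continuous in the uniform norm, $A^\e$ exists and equals $\tilde A^\e$ on $[0,T]$ for every $\e\in(0,1]$.

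Write $|w|_T=\sup_{t\le T}\{|w_t|_{\CC^\eta}+t^{-\eta/2}|\bw_t|_\infty\}$. For $j\ge j_0$, the chain starting from a dyadic rational $\e\le2^{-j}$ passes through $2^{-j}$. Therefore $|A^\e-A^{2^{-j}}|_T\lesssim\lambda_j^{1/2}\Xi$, and by continuity this holds for all $\e\le2^{-j}$. It follows that $A^\e$ converges in $|\cdot|_T$ to a limit $A$. For $\e\ge2^{-j_0}$ we use the crude bound $|\bA^\e|\lesssim1+|X^\e|_\infty\lesssim T^{-C}\Xi$. Altogether,
\begin{equation}\label{eq:final}
|A^\e-A|_T\lesssim T^{-C}\e^{\kappa_0/2}\,\Xi\qquad(0<\e\le1).
\end{equation}
The limit is a mild solution after each positive time. It is therefore classical, and it is smooth if $F$ is. As a uniform limit in $C([0,T];\CC^\eta)$, it satisfies $A_t\to X$ in $\CC^\eta$.

\emph{Step 3: the random time.} Let $T_*$ be the largest $T\in\{2^{-i}T_0:i\ge0\}$ for which $\Omega_T$ occurs. Then \eqref{eq:Omega} gives \eqref{eq:tail}, and \eqref{eq:final} gives the moment bounds for \eqref{eq:rate}, for our $\eta$ and all smaller exponents.

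For $\bar\eta\in(\eta,\alpha)$, the same construction gives a time $\bar T_*$ with all negative moments, and the required bounds on $(0,\bar T_*]$. For $t\in[\bar T_*,T_*]$, both terms in \eqref{eq:rate} with exponent $\bar\eta$ are at most $C\bar T_*^{\eta/2}t^{-\eta/2}|A^\e_t-A_t|_\infty$. By H\"older's inequality, $T_*$ also works for $\bar\eta$. \qed

\appendix
\section{Sharpness for random fields}

\subsection{Gaussian fields}

\begin{proof}[Proof of Theorem \ref{thm:Gauss}]
Assume (i), with $\epsilon<4$. The Gaussian Poincar\'e inequality gives \eqref{eq:SG} with $\|\cdot\|_\mu$, and $X\eqd-X\eqd\CR X$. Condition \eqref{eq:H} holds with $\beta=1$ and $\alpha=-1+\epsilon/4$. So Theorem \ref{thm:main} gives (ii).

Assume (ii). Take $A=(a,b,c)\in\R\times\R\times\R^n$ and $F=(0,0,aDb)$, and use \eqref{eq:rate} with $\eta=-1$ and $\kappa<1$. For suitable deterministic $t_0$ and $C$, with probability as close to one as we like,
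\[
|c^\e_t(0)-c_t^{\bar\e}(0)|\le C\e^\kappa t^{-1/2}\qquad(\bar\e<\e,\ t\le t_0).
\]
The difference on the left is a Gaussian polynomial of degree two. By hypercontractivity and the Paley--Zygmund inequality, its $L^2(\P)$-norm obeys the same bound with a larger $C$. Project onto the second chaos and let $\bar\e\downarrow0$. By Fatou's lemma,
\begin{multline*}
\sum_{m,m'}\mu(m)\mu(m')|m'|^2\,|1-\hat\chi(\e m)\hat\chi(\e m')|^2\\
\times\Big(\int_0^te^{-4\pi^2[(t-u)|m-m'|^2+u(|m|^2+|m'|^2)]}\dd u\Big)^2\lesssim\e^{2\kappa}t^{-1}.
\end{multline*}

Choose $N_0$ such that $|\hat\chi|_\infty|\hat\chi(\xi)|\le\frac12$ for $|\xi|\ge N_0/2$. For $N\ge N_0$ and $1\le M\le2N$, take $\e=N_0/N$ and $t=t_0M^{-2}$. Keep only the pairs with $|m|\le|m'|$, $N/2<|m'|\le N$ and $|m-m'|\le M$. For these pairs the time integral is at least $cN^{-2}$. Hence the sum of $\mu(m)\mu(m')$ over them is $O(M^2N^{2-2\kappa})$. This remains true for $M>2N$, because the constraint involving $M$ is then void. Summing over dyadic shells gives (i).

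The last assertion follows from $\sum_{|m|\le N}\mu(m)^2\le\Sigma_\mu(M,N)\lesssim M^n\sum_{|m|\le N}\mu(m)^2$.
\end{proof}

\subsection{Two non-Gaussian examples}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{The scaling threshold and the tail.} Let $\alpha\in[-1/k,0)$, and define $Z$ by $\hat Z(m)=(1+4\pi^2|m|^2)^{-(n+\alpha)/2}$. This is a periodic Bessel kernel, or a Dirac mass if $\alpha=-n$. It is even and non-negative. It lies in $B^{n+\alpha}_{1,\infty}\subset B^{\alpha+n/q}_{q,\infty}$, and its Fourier series gives $\CP_tZ(0)\gtrsim t^{\alpha/2}$ for $t\le1$.

Let $X=\zeta Z(\cdot-U)$, where $U$ is uniform on $\T^n$ and $\zeta$ is independent of $U$ with density $\frac12e^{-|x|}$. This field is stationary and has both symmetries. If $v$ is smooth and bounded with $v(0)=0$, integration by parts gives $\int_0^\infty v^2e^{-x}\dd x\le4\int_0^\infty(v')^2e^{-x}\dd x$. Conditioning on $U$ and on the sign of $\zeta$, we deduce that
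\[
\Var\Phi(X)\le\E|\Phi(X)-\Phi(0)|^2\le4\,\E\Big\langle\frac{\delta\Phi}{\delta X},Z(\cdot-U)\Big\rangle^2.
\]
So \eqref{eq:SG} holds with $\|\cdot\|_{s,q}$ for all $s\le\alpha+n/q$.

Take $E=\R$ and $F=A^{2k+1}$. Each $A^\e$ has constant sign. If it exists on $[0,t]$, then $y(u)=\CP_{t-u}|A^\e_u|(x)$ satisfies $y'\ge y^{2k+1}$ by Jensen's inequality. This gives Weissler's bound $2kt|\CP_tX^\e|_\infty^{2k}\le1$. Letting $\e\downarrow0$, we see that existence on $[0,t]$ for all small $\e$ forces
\[
|\zeta|\le Ct^{-(\alpha+1/k)/2}.
\]
With $\alpha=s-n/q$, this proves (ii). With $\alpha=-1/k$, it proves (i) for $s\le n/q-1/k$.

\emph{The second threshold.} It remains to treat $\frac nq-\frac1k<s\le\frac{kn/(q\vee2)-1}{k+1}$. This range is empty unless $q\vee2>nk$. Raising $s$ or $q$ strengthens \eqref{eq:SG}, so we may assume that $q\ge2$, $q>nk$ and $s=\frac{kn/q-1}{k+1}$. With $\alpha=s-n/q$, we then have
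\[
-1<s<0,\qquad-1<k\alpha<0,\qquad1+k\alpha+s=0.
\]

Let $N_j=2^{j^2}$ and $\mathbb A_j=\{m\in\Z^n:N_j\le|m|<2N_j\}$. Let $a_j$ be independent, real, centred, stationary Gaussian fields with spectrum $|\mathbb A_j|^{-1}1_{\mathbb A_j}$. Let $\zeta_j=\tanh\xi_j$, where the $\xi_j$ are further independent standard Gaussians.

Choose $\varphi\in C_c^\infty(\R)$, with the parity of $k$, such that $\E[\xi_1^i\varphi(\xi_1)]=1_{i=k}$ for $0\le i\le k$. This is possible because monomials are linearly independent. If $(\xi',\xi)$ is a centred Gaussian pair and $\xi$ is standard, conditioning on $\xi$ gives
\begin{equation}\label{eq:herm}
\E[(\xi')^k\varphi(\xi)]=\Cov(\xi',\xi)^k.
\end{equation}
Define $X=(X^a,X^b,0)$ by
\[
X^a=\sum_jN_j^{-\alpha}a_j,\qquad X^b=\sum_j\zeta_jN_j^{-s}b_j,\qquad b_j=N_j^{-1}\partial_1\CP_{N_j^{-2}}\varphi(a_j).
\]
This field is stationary. It has both symmetries, since the $\zeta_j$ absorb changes in the signs of the $b_j$.

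To check \eqref{eq:SG}, view $X$ as a function of the underlying standard Gaussian variables. Let a dot denote the derivative in a direction of unit $\ell^2$-norm. Since $q\ge2$, Bernstein's inequality gives $|\CP_t\dot a_j|_{L^q}\lesssim N_j^{-n/q}e^{-tN_j^2}$. In particular, the derivative of $\zeta_j\varphi(a_j)$ is bounded in $L^q$. As $-1<s<0$,
\[
|\CP_t\dot X|_{L^q}\lesssim\sum_jN_j^{-s}\min\{1,(N_j\sqrt t)^{-1}\}\lesssim t^{s/2}.
\]
Thus $|\dot X|_{B^s_{q,\infty}}\lesssim1$, and \eqref{eq:SG} follows from the Gaussian Poincar\'e inequality.

Take $A=(a,b,c)$ and $F=(0,0,a^k\partial_1b)$. The solutions are global, and $a^\e,b^\e$ converge smoothly at positive times. If (i) failed, then $\mathcal S^\e=\int c^\e_1\,\dd x$ would therefore converge almost surely. We have
\[
\mathcal S^\e=\sum_j\zeta_jI_j^\e,\qquad I^\e_j=N_j^{-s}\int_0^1\!\!\int(\chi^\e*\CP_uX^a)^k\,(\chi^\e*\partial_1\CP_ub_j)\,\dd x\,\dd u,
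\]
and the $I_j^\e$ are independent of the $\zeta_i$. For fixed $\e$, $I^\e_j=O(N_j^{-1-s})\to0$ as $j\to\infty$. For fixed $j$, $I_j^\e$ converges as $\e\downarrow0$ to the unmollified integral $I_j$, because $k\alpha>-1$.

Flipping the sign of $\zeta_j$ shows that, for $\lambda>0$,
\[
\P(|\zeta_j(I_j^\e-I_j^{\bar\e})|>\lambda)\le2\,\P(|\mathcal S^\e-\mathcal S^{\bar\e}|>\lambda).
\]
Let $\bar\e\downarrow0$, then $j\to\infty$, then $\e\downarrow0$. We conclude that $I_j\to0$ in probability.

We now show that this is false. Substituting $u=vN_j^{-2}$ and using $1+k\alpha+s=0$,
\[
I_j=\int_0^{N_j^2}\!\!\int(N_j^\alpha\CP_uX^a)^k\;N_j^{-2}\partial_1^2\CP_{u+N_j^{-2}}\varphi(a_j)\,\dd x\,\dd v.
\]
The second factor is $O((1+v)^{-1})$. The Gaussian variable $N_j^\alpha\CP_uX^a(x)$ has variance at most
\[
\sum_i(N_i/N_j)^{-2\alpha}e^{-v(N_i/N_j)^2}\lesssim v^\alpha.
\]
For fixed $v$, the sum of the terms with $i\ne j$ tends to zero as $j\to\infty$. The function $v^{k\alpha/2}(1+v)^{-1}$ is integrable on $(0,\infty)$. Hence $(I_j)$ is bounded in $L^2(\P)$, and replacing $N_j^\alpha X^a$ by $a_j$ changes $\E I_j$ by $o(1)$.

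After this replacement, \eqref{eq:herm} shows that the expectation of the spatial integral is
\[
-|\mathbb A_j|^{-k}\sum_{m^1,\dots,m^k\in\mathbb A_j}\Big(\frac{2\pi\bar m_1}{N_j}\Big)^2
\exp\Big(-4\pi^2\Big[(u+N_j^{-2})|\bar m|^2+u\sum_i|m^i|^2\Big]\Big),
\]
where $\bar m=\sum_im^i$ and $\bar m_1$ is its first coordinate. This expression is non-positive. For $v\le1$ it is at most $-c<0$, because the average of $\bar m_1^2$ is at least $kN_j^2/n$. So $\limsup_j\E I_j<0$. As $(I_j)$ is bounded in $L^2(\P)$, it cannot tend to zero in probability. This contradiction proves (i).
\end{proof}

\end{document}
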